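\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HP}{\mathcal{H}_{\mathbb{P}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\left\| #1 \right\|_{\mathrm{sp}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Bilinear Hilbert Transform Along the Primes]{A Short Proof of Bounds for the Bilinear Hilbert Transform Along the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the von Mangoldt function. We show that
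\[
\HP(f,g)(x):=\sum_{n\neq0}\frac{\Lambda(|n|)}{n}f(x-n)g(x+n)
\]
maps $\ell^p\times\ell^q$ to $\ell^r$ when $p,q>1$, $\frac1p+\frac1q=\frac1r$ and $\frac23<r<\infty$. This contains the recent theorem of Fragkos, Krause, Lacey, Miheisi and Sun, whose exponents all satisfy $r>\frac56$. The proof is shorter and also gives a sparse bound. Its analytic input is the scalar sparse bound of Culiuc, Di Plinio and Ou for the classical bilinear Hilbert transform, and its arithmetic input is Leng's $U^3$ estimate for the M\"obius function. The two are joined by a local Fourier expansion and the moments of the divisor function.
\end{abstract}

\maketitle

\section{Introduction}

Fragkos, Krause, Lacey, Miheisi and Sun \cite{FKLMS} recently proved that the operator
\[
\HP(f,g)(x):=\sum_{n\neq0}\frac{\Lambda(|n|)}{n}f(x-n)g(x+n),\qquad x\in\Z,
\]
with $\Lambda$ the von Mangoldt function, is bounded from $\ell^p\times\ell^q$ to $\ell^r$ if
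\begin{equation}\label{e:region}
1<p,q<\infty,\qquad \frac1r=\frac1p+\frac1q,\qquad \frac2p+\frac3q<3,\qquad \frac3p+\frac2q<3.
\end{equation}
We give a simpler proof, which works for a larger set of exponents.

\begin{theorem}\label{t:main}
Let $1<p,q\leq\infty$ and $\frac1r=\frac1p+\frac1q$, with $\frac23<r<\infty$. Then
\[
\|\HP(f,g)\|_{\ell^r}\leq C_{p,q}\|f\|_{\ell^p}\|g\|_{\ell^q}.
\]
\end{theorem}

Adding the last two inequalities in \eqref{e:region} gives $r>\frac56$, so Theorem \ref{t:main} covers all of that region. We deduce it from a sparse bound, which we state in maximal function form. For a finite interval $I\subset\Z$, put $\langle f\rangle_{I,p}:=\big(|I|^{-1}\sum_{x\in I}|f(x)|^p\big)^{1/p}$.

\begin{theorem}\label{t:sparse}
Suppose that
\begin{equation}\label{e:adm}
1<p_1,p_2,p_3<2,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}<2.
\end{equation}
Then, for all finitely supported $f,g,h:\Z\to\mathbb C$,
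\[
\Big|\sum_x\HP(f,g)(x)h(x)\Big|\leq C_{p_1,p_2,p_3}\sum_x\sup_{I\ni x}\,\langle f\rangle_{I,p_1}\langle g\rangle_{I,p_2}\langle h\rangle_{I,p_3}.
\]
\end{theorem}

\subsection{History}
Answering a question of Calder\'on, Lacey and Thiele \cite{LT1,LT2} proved that
\[
H(F,G)(y):=\operatorname{p.v.}\int_\R F(y-z)G(y+z)\,\frac{dz}{z}
\]
maps $L^p(\R)\times L^q(\R)$ to $L^r(\R)$ for the exponents of Theorem \ref{t:main}. Culiuc, Di Plinio and Ou \cite{CDO} refined this to a sparse bound for the exponents \eqref{e:adm}. A recent preprint of Alves and Grafakos \cite{AG} extends the norm estimates for $H$ to $r>\frac12$. We do not use it, and we make no claim about $\HP$ for $r\leq\frac23$.

Linear averages along the primes were studied by Bourgain \cite{B88} and Wierdl \cite{W}, and linear singular integrals by Mirek and Trojan \cite{MT}. Sparse bounds for the averages are due to Han, Krause, Lacey and Yang \cite{HKLY}. Modulation invariant problems along the primes are more recent. The Wiener--Wintner theorem was proved in \cite{F+} and Carleson's theorem in \cite{FKMS}. These papers and \cite{FKLMS} rely on approximating $\Lambda$ in the Gowers $U^3$ norm, with an error that saves any power of a logarithm. We rely instead on the corresponding estimate for the M\"obius function, due to Leng \cite{Leng}.

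\subsection{Proof Strategy}
Following Krause, Mirek and Tao \cite{KMT}, the proof in \cite{FKLMS} separates each periodic piece of $\HP$ into a form on a cyclic group $\Z/N$ and a vector-valued singular integral. There $N$ is a common multiple of many denominators, so it is very large, and the denominators are grouped into blocks. The form of each block is estimated by an inverse theorem and a greedy decomposition, and is then transferred by the UMD-valued theorem of \cite{DPLMV}. The remaining scales and exponents are reached by interpolation in several stages.

We keep the separation, but we do not ask $N$ to be a period of the weight. We expand the three functions in Fourier series on a sliding window of length $N$, where $N$ is polynomial in the denominators. Each frequency $\theta$ of the weight then gives an ordinary discrete bilinear Hilbert transform, modulated by $\theta$, which acts on the local Fourier coefficients. A sparse bound depends only on absolute values, so it removes the modulation, and it does not matter whether $\theta$ is a multiple of $1/N$. What remains is a \emph{positive} trilinear form on $\Z/N$, which is controlled by a linear convolution inequality. Blocks, greedy decompositions, UMD spaces, Ramanujan sums and the bilinear maximal function are not needed, and one argument handles every triple in \eqref{e:adm}.

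The two deep results we quote are Theorem \ref{t:leng} (Leng) and Theorem \ref{t:cdo} (Culiuc--Di Plinio--Ou). Everything else is classical or is proved below. Several of the ideas are borrowed. Green and Tao \cite{GT} pass from $\Lambda$ to the M\"obius function through truncated divisor sums. The use of divisor moments to control Fej\'er kernels at rational points comes from Bourgain \cite{B89}. Lemma \ref{l:vector} is a variant of the vector-valued sparse bounds in \cite{CDO2,HL,LN}. Vector-valued sparse bounds were applied to the major arcs of linear operators in \cite{AHR}.

\medskip

The plan of the paper is the following:
\begin{itemize}
\item Section \ref{s:prelim} fixes notation and collects the estimates at a single scale;
\item Section \ref{s:red} decomposes $\Lambda$ and removes the short scales, leaving Proposition \ref{p:key};
\item Section \ref{s:per} bounds the positive form on $\Z/N$;
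\item Section \ref{s:trans} proves Proposition \ref{p:key} by the local Fourier expansion; and
\item Section \ref{s:final} sums the pieces and derives the norm estimates.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{General Notation}
We write $e(\xi):=e^{2\pi i\xi}$, $\T:=\R/\Z$ and $[X]:=\{1,\dots,X\}$. The symbol $\EE$ denotes an average over a finite set, and $p'$ is the exponent conjugate to $p$. All $\ell^p$ norms use counting measure. Intervals are finite nonempty intervals of integers unless they are called real, and $M_pf(x):=\sup_{I\ni x}\langle f\rangle_{I,p}$. The functions $f,g,h$ are finitely supported unless we say otherwise.

Fix $p_1,p_2,p_3$ satisfying \eqref{e:adm}. Since the inequalities there are strict, we can also fix a small $\eta\in(0,1)$ and a large integer $t\geq2$ such that
\begin{equation}\label{e:t}
q_i:=(1-\eta)p_i\geq t'\quad(i=1,2,3),\qquad \frac{t'}{q_1}+\frac{t'}{q_2}+\frac{t'}{q_3}\leq2.
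\end{equation}
Set
\[
[f,g,h]_I:=\langle f\rangle_{I,p_1}\langle g\rangle_{I,p_2}\langle h\rangle_{I,p_3},\qquad \MM(f,g,h):=\sum_x\sup_{I\ni x}\,[f,g,h]_I.
\]
For a kernel $\kappa:\Z\to\mathbb C$, let
\[
T_\kappa(f,g,h):=\sum_{x,n}\kappa(n)f(x-n)g(x+n)h(x),
\]
and let $\spn{\kappa}\in[0,\infty]$ be the least constant $C$ such that $|T_\kappa(f,g,h)|\leq C\MM(f,g,h)$ for all $f,g,h$. Each $T_\kappa(f,g,h)$ involves only finitely many values of $\kappa$, so the triangle inequality for $\spn{\cdot}$ applies to pointwise convergent series. Since $e(n\theta)=e((x+n)\theta)e(-x\theta)$, a modulation of $\kappa$ can be absorbed into $g$ and $h$. Hence
\begin{equation}\label{e:mod}
\spn{\kappa\, e(\theta\,\cdot)}=\spn{\kappa},\qquad\theta\in\T.
\end{equation}
Finally, put $K(n):=1/n$ for $n\neq0$, and $K(0):=0$.

\subsection{Asymptotic Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leq CY$, where $C$ may depend on the fixed exponents. An estimate written with $\lesssim_A$ is asserted for every $A>0$, with a constant that may also depend on $A$. A bound $\lesssim_A(\log D)^{-A}$ therefore survives being raised to a fixed positive power and multiplied by a fixed power of $\log D$.

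\subsection{Gowers Norms}
Let $\Delta_kf(x):=f(x)\overline{f(x+k)}$ and $\widehat f(\xi):=\sum_nf(n)e(-n\xi)$. We use the unnormalized $U^3$ norm on $\Z$, given by
\[
\|f\|_{U^3}^8:=\sum_{x,k_1,k_2,k_3}\Delta_{k_1}\Delta_{k_2}\Delta_{k_3}f(x)=\sum_k\big\|\widehat{\Delta_kf}\big\|_{L^4(\T)}^4.
\]
Let $\mu$ be the M\"obius function.

\begin{theorem}[Leng \cite{Leng}]\label{t:leng}
For every integer $X\geq1$,
\[
\|\mu\one_{[X]}\|_{U^3}\lesssim_AX^{1/2}(\log 2X)^{-A}.
\]
\end{theorem}

The constant is ineffective. We also use the classical linear predecessor of this theorem, due to Davenport \cite{Dav}:
\begin{equation}\label{e:dav}
\sup_{\xi\in\T}\Big|\sum_{n\in[X]}\mu(n)e(n\xi)\Big|\lesssim_AX(\log2X)^{-A}.
\end{equation}
The $U^3$ norm enters through a case of the generalized von Neumann inequality of Gowers \cite{Gow}.

\begin{lemma}\label{l:vn}
If $\lambda$ is supported in $[D]$ and $u,v,w:\Z\to\mathbb C$ are bounded by $1$, then
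\[
\Big|\sum_{y,d\in[D]}\lambda(d)u(y-d)v(y+d)w(y)\Big|\lesssim D^{3/2}\|\lambda\|_{U^3}.
\]
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ vanish outside $[-2D,2D]$. By Cauchy--Schwarz in $y$, the square of the left side is at most
\[
D\sum_{y\in\Z}\Big|\sum_d\lambda(d)u(y-d)v(y+d)\Big|^2
=D\sum_{|k|<D}\int_\T\widehat{\Delta_k\lambda}(2\xi)\,\widehat{\Delta_{-k}u}(\xi)\,\widehat{\Delta_kv}(-\xi)\,d\xi.
\]
We have $\|\widehat{\Delta_{-k}u}\|_{L^4}\lesssim D^{3/4}$ and $\|\widehat{\Delta_kv}\|_{L^2}\lesssim D^{1/2}$. By H\"older's inequality in $\xi$ and then in $k$, the last display is
\[
\lesssim D^{9/4}\sum_{|k|<D}\big\|\widehat{\Delta_k\lambda}\big\|_{L^4}\lesssim D^3\|\lambda\|_{U^3}^2.\qedhere
\]
\end{proof}

\subsection{Single Scale Estimates}
For a kernel at one scale with a controlled moment, it is enough to find cancellation against bounded functions.

\begin{lemma}\label{l:single}
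Let $X\geq1$ be an integer, and let $\kappa$ be supported in $[-X,X]$ with $\sum_n|\kappa(n)|^t\leq B^tX$. Suppose that $|T_\kappa(f,g,h)|\leq\delta X^2$ whenever $f,g,h$ are bounded by $1$ and supported in a common interval of length $3X$. Then
\[
\spn{\kappa}\lesssim\delta^\eta B^{1-\eta}X.
\]
In particular, $\spn{\kappa}\lesssim X\|\kappa\|_{\ell^\infty}$ for every $\kappa$ supported in $[-X,X]$.
\end{lemma}

\begin{proof}
First let $f,g,h$ be supported in an interval $I$ of length $3X$. If $v_i\geq1$ and $\sum_i1/v_i\leq2$, then
\[
\sum_{x,n}|f(x-n)g(x+n)h(x)|\leq|I|^2\langle f\rangle_{I,v_1}\langle g\rangle_{I,v_2}\langle h\rangle_{I,v_3}.
\]
This is clear for $(v_1,v_2,v_3)=(1,1,\infty)$ and its permutations, since any two of $x-n$, $x+n$, $x$ determine $(x,n)$. The other cases follow by interpolation and the monotonicity of averages in the exponent. By \eqref{e:t}, we may apply the inequality to $|f|^{t'},|g|^{t'},|h|^{t'}$ with $v_i=q_i/t'$. Together with H\"older's inequality, this gives
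\begin{align*}
|T_\kappa(f,g,h)|&\leq\Big(|I|\sum_n|\kappa(n)|^t\Big)^{1/t}\Big(\sum_{x,n}|f(x-n)g(x+n)h(x)|^{t'}\Big)^{1/t'}\\
&\lesssim BX^2\langle f\rangle_{I,q_1}\langle g\rangle_{I,q_2}\langle h\rangle_{I,q_3}.
\end{align*}
The hypothesis on $T_\kappa$ is a bound at the exponents $(\infty,\infty,\infty)$, and $1/p_i=(1-\eta)/q_i$. So multilinear Riesz--Thorin interpolation yields $|T_\kappa(f,g,h)|\lesssim\delta^\eta B^{1-\eta}X^2[f,g,h]_I$.

For general $f,g,h$, partition $\Z$ into intervals $J$ of length $X$, and let $3J$ be the union of $J$ and its two neighbors. The claim follows because
\[
T_\kappa(f,g,h)=\sum_JT_\kappa(f\one_{3J},g\one_{3J},h\one_J),\qquad\sum_JX\,[f,g,h]_{3J}\leq\MM(f,g,h).
\]
For the last assertion, take $B=\delta=9\|\kappa\|_{\ell^\infty}$.
\end{proof}

\section{Reductions and Approach}\label{s:red}

For $D\in\{2,4,8,\dots\}$, define
\[
\lambda_D(d):=-\mu(d)\log d\cdot\one_{D/2<d\leq D},\qquad W_D(n):=\sum_{d\mid n}\lambda_D(d),\qquad\tau_D(n):=\sum_{d\in[D]}\one_{d\mid n}.
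\]
Here $d$ is positive, $n\in\Z$, and every $d$ divides $0$. Then $|W_D|\leq\tau_D\log D$, and M\"obius inversion gives
\begin{equation}\label{e:decomp}
\Lambda(|n|)=\sum_DW_D(n),\qquad n\neq0.
\end{equation}

We need two facts about these functions. First, expanding the power and using the classical moment bound for the divisor function $\tau$, we find for all $X\geq1$ that
\begin{equation}\label{e:div}
\frac1X\sum_{n\in[X]}\tau_D(n)^t\leq\sum_{d_1,\dots,d_t\in[D]}\frac1{\operatorname{lcm}(d_1,\dots,d_t)}\leq\sum_{l\in[D^t]}\frac{\tau(l)^t}{l}\lesssim(\log D)^{2^t}.
\end{equation}
Second, by partial summation, any truncation $\lambda_D\one_{[Y]}$ is a linear combination of the functions $\mu\one_{[X]}$ with $D/2\leq X\leq D$, and the coefficients have absolute sum $O(\log D)$. So Theorem \ref{t:leng} gives
\begin{equation}\label{e:lambda}
\sup_Y\|\lambda_D\one_{[Y]}\|_{U^3}\lesssim_AD^{1/2}(\log D)^{-A}.
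\end{equation}
These facts show that $W_D$ is small at each single scale.

\begin{lemma}\label{l:short}
For every integer $X\geq1$, the kernel $\kappa_X(n):=W_D(n)\sgn(n)\one_{|n|\leq X}$ satisfies
\[
\spn{\kappa_X}\lesssim_AX(\log D)^{-A}.
\]
\end{lemma}

\begin{proof}
Let $f,g,h$ be bounded by $1$ and supported in an interval of length $3X$. Write $n=dm$, replace $x$ by $x+ym$, and average over $y\in[D]$. This expresses $T_{\kappa_X}(f,g,h)$ as
\[
\frac1D\sum_{0<|m|\leq2X/D}\sgn(m)\sum_x\sum_{\substack{y,d\in[D]\\d\leq X/|m|}}\lambda_D(d)f\big(x+(y-d)m\big)g\big(x+(y+d)m\big)h(x+ym).
\]
There are at most $4X/D$ values of $m$. For each of them at most $5X$ values of $x$ contribute, since $|m|D\leq2X$. The inner sum is $\lesssim_AD^2(\log D)^{-A}$ by Lemma \ref{l:vn} and \eqref{e:lambda}. Thus Lemma \ref{l:single} applies with $\delta\lesssim_A(\log D)^{-A}$ and, by \eqref{e:div}, with $B\lesssim(\log D)^{O(1)}$.
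\end{proof}

We now split $K$ at a scale which is polynomial in $D$. Put
\begin{equation}\label{e:L}
L:=D^t,\qquad\rho(m):=\frac1L\max\Big\{1-\frac{|m|}L,0\Big\},\qquad E:=K-K*\rho,
\end{equation}
where the convolution is on $\Z$. The function $\rho$ is even and has sum $1$. Hence $E$ is odd and tends to zero at infinity, so that
\[
W_DE=\sum_{X\geq1}\big(E(X)-E(X+1)\big)\kappa_X.
\]
Consecutive values of $\rho$ differ by at most $L^{-2}$. For $1\leq X\leq2L$ we therefore have
\[
|E(X)-E(X+1)|\leq X^{-2}+L^{-2}\sum_{|n|\leq4L}|K(n)|\lesssim X^{-2}+L^{-2}\log L.
\]
For $X>2L$, the mean value theorem gives
\[
|E(X)-E(X+1)|\leq\sum_m\rho(m)\Big|\frac1{X(X+1)}-\frac1{(X-m)(X-m+1)}\Big|\lesssim\frac L{X^3}.
\]
It follows that $\sum_{X\geq1}X|E(X)-E(X+1)|\lesssim\log L\lesssim\log D$. By Lemma \ref{l:short},
\begin{equation}\label{e:short}
\spn{W_DE}\lesssim_A(\log D)^{-A}.
\end{equation}
It remains to prove the same bound for the long scales. This is done in the next two sections.

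\begin{proposition}\label{p:key}
With $\rho$ as in \eqref{e:L}, we have $\spn{W_D\cdot(K*\rho)}\lesssim_A(\log D)^{-A}$.
\end{proposition}

\section{Periodic Analysis}\label{s:per}

Let $\Theta\subset\T$ be the set of rationals with denominator at most $D$. Since $\one_{d\mid n}=\frac1d\sum_{\theta\in\T:\,d\theta=0}e(n\theta)$, we have
\begin{equation}\label{e:c}
W_D(n)=\sum_{\theta\in\Theta}c_\theta\,e(n\theta),\qquad c_\theta:=\sum_{d\in[D]:\,d\theta=0}\frac{\lambda_D(d)}d.
\end{equation}
If $\theta$ has reduced denominator $l$, then $c_\theta=\EE_{j\in[l]}\sum_d\lambda_D(d)e(jd/l)/d$. So \eqref{e:dav} and partial summation give
\begin{equation}\label{e:csmall}
\max_{\theta\in\Theta}|c_\theta|\lesssim_A(\log D)^{-A}.
\end{equation}
The Fourier transform of $\rho$ is the normalized Fej\'er kernel
\[
\Phi(\xi):=\sum_m\rho(m)e(m\xi)=\big|\EE_{m\in[L]}e(m\xi)\big|^2\leq\min\big\{1,(L\operatorname{dist}(\xi,\Z))^{-2}\big\}.
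\]
Set $N:=4L+1$, and define a nonnegative function on $\Z/N$ by
\[
\nu(k):=\sum_{\theta\in\Theta}|c_\theta|\,\Phi(\theta+k/N).
\]

\begin{proposition}\label{p:per}
For all $u,v,w:\Z/N\to[0,\infty)$,
\[
\sum_{a,b\in\Z/N}\nu(b-a)u_av_bw_{a+b}\lesssim_A(\log D)^{-A}\|u\|_{\ell^{p_1'}}\|v\|_{\ell^{p_2'}}\|w\|_{\ell^{p_3'}}.
\]
\end{proposition}

\begin{proof}
Define $s$ and $s_0$ by
\[
\frac2s=\frac1{p_1'}+\frac1{p_2'}+\frac1{p_3'},\qquad\frac2{s_0}=1+\frac1t.
\]
By \eqref{e:adm} and \eqref{e:t} we have $\frac32<\sum_i1/p_i<2-\frac2t$, and so $1<s<s_0<2$. We first prove the bilinear estimate
\begin{equation}\label{e:bilinear}
\sum_{a,b}\nu(b-a)u_av_b\lesssim_A(\log D)^{-A}\|u\|_{\ell^s}\|v\|_{\ell^s}.
\end{equation}

Distinct points of $\Theta$ are at least $D^{-2}\geq L^{-1}$ apart, so $\sum_\theta\Phi(\theta+\xi)\lesssim1$ for all $\xi$. By \eqref{e:csmall}, the norm of the form in \eqref{e:bilinear} on $\ell^1\times\ell^1$ is $\|\nu\|_{\ell^\infty}\lesssim_A(\log D)^{-A}$.

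On the other hand, $|\lambda_D|\leq\log D$ and $\Phi\geq0$, so
\[
\nu(k)\leq\log D\sum_{d\in[D]}\frac1d\sum_{\theta:\,d\theta=0}\Phi(\theta+k/N)=\log D\sum_m\rho(m)\tau_D(m)e(mk/N).
\]
Write $\widehat u(m):=\sum_au_ae(-am/N)$. Since $u,v\geq0$ and $\rho\lesssim N^{-1}\one_{[-2L,2L]}$, we obtain
\begin{align*}
\sum_{a,b}\nu(b-a)u_av_b&\lesssim\log D\cdot\EE_{|m|\leq2L}\,\tau_D(m)|\widehat u(m)||\widehat v(m)|\\
&\leq\log D\cdot\big(\EE_{|m|\leq2L}\,\tau_D(m)^t\big)^{1/t}\|u\|_{\ell^{s_0}}\|v\|_{\ell^{s_0}}.
\end{align*}
The second line uses H\"older's inequality with exponents $(t,s_0',s_0')$ and the Hausdorff--Young inequality on $\Z/N$. By \eqref{e:div} and $\tau_D(0)^t=L$, the form has norm $\lesssim(\log D)^{O(1)}$ on $\ell^{s_0}\times\ell^{s_0}$. Riesz--Thorin interpolation between these two bounds proves \eqref{e:bilinear}.

Now normalize the three norms in the proposition to equal $1$. Then $\tilde u:=u^{p_1'/s}$, $\tilde v:=v^{p_2'/s}$ and $\tilde w:=w^{p_3'/s}$ are unit vectors in $\ell^s$. The numbers $\alpha_i:=1-s/p_i'$ have sum $1$, and they are positive because $s<2<p_i'$. Hence
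\[
u_av_bw_c=(\tilde v_b\tilde w_c)^{\alpha_1}(\tilde u_a\tilde w_c)^{\alpha_2}(\tilde u_a\tilde v_b)^{\alpha_3}\leq\tilde v_b\tilde w_c+\tilde u_a\tilde w_c+\tilde u_a\tilde v_b.
\]
Taking $c=a+b$, we see that the trilinear sum is at most
\[
\sum_{b,c}\nu(2b-c)\tilde v_b\tilde w_c+\sum_{a,c}\nu(c-2a)\tilde u_a\tilde w_c+\sum_{a,b}\nu(b-a)\tilde u_a\tilde v_b.
\]
Since $N$ is odd, doubling permutes $\Z/N$, and \eqref{e:bilinear} applies to each of these sums.
\end{proof}

\section{Transference}\label{s:trans}

\subsection{The Input from Time Frequency Analysis}
The following is a special case of the main theorem of \cite{CDO}. In its statement, $|I|$ and the averages refer to Lebesgue measure.

\begin{theorem}[Culiuc--Di Plinio--Ou]\label{t:cdo}
Assume \eqref{e:adm}. For any $F_1,F_2,F_3\in C_c^\infty(\R)$ there are a collection $\mathcal S$ of real intervals and pairwise disjoint measurable sets $E_I\subset I$, $I\in\mathcal S$, with $|E_I|\geq|I|/6$, such that
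\[
\Big|\int_\R H(F_1,F_2)F_3\Big|\lesssim\sum_{I\in\mathcal S}|I|\prod_{i=1}^3\langle F_i\rangle_{I,p_i}.
\]
\end{theorem}

It passes to the integers in the usual way.

\begin{lemma}\label{l:K}
We have $\spn{K}\lesssim1$.
\end{lemma}

\begin{proof}
Fix $0\leq\varphi\in C_c^\infty((-\frac1{10},\frac1{10}))$, normalized so that the function
\[
\gamma(z):=\int_\R\varphi(y-z)\varphi(y+z)\varphi(y)\,dy
\]
has integral $1$. Note that $\gamma$ is even and supported in $[-\frac1{10},\frac1{10}]$. Given finitely supported $f_1,f_2,f_3$, put $F_i(y):=\sum_nf_i(n)\varphi(y-n)$. If $y-z$, $y+z$ and $y$ lie within $\frac1{10}$ of integers $n_1$, $n_2$ and $n_3$, then $n_1+n_2=2n_3$. Consequently
\[
\int_\R H(F_1,F_2)F_3=T_{\widetilde K}(f_1,f_2,f_3),\qquad\widetilde K(n):=\operatorname{p.v.}\int_\R\frac{\gamma(z)}{n+z}\,dz.
\]
For a real interval $I$, let $I^*$ be the set of integers at distance at most $\frac12$ from $I$. Then $|I^*|\leq3\max\{|I|,1\}$ and $\int_I|F_i|^{p_i}\lesssim\min\{|I|,1\}\sum_{I^*}|f_i|^{p_i}$, so $\langle F_i\rangle_{I,p_i}\lesssim\langle f_i\rangle_{I^*,p_i}$. Also, $I^*$ contains the integer nearest to each point of $I$. Theorem \ref{t:cdo} and the disjointness of the sets $E_I$ now give
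\[
|T_{\widetilde K}(f_1,f_2,f_3)|\lesssim\int_\R\sup_{I\ni y}\prod_{i=1}^3\langle F_i\rangle_{I,p_i}\,dy\lesssim\MM(f_1,f_2,f_3).
\]
Finally, $\widetilde K(0)=0$ and $|\widetilde K(n)-K(n)|\lesssim n^{-2}$ for $n\neq0$. By Lemma \ref{l:single}, the restriction of $\widetilde K-K$ to $X/2<|n|\leq X$ has norm $O(1/X)$. This is summable over $X=1,2,4,\dots$.
\end{proof}

Next we combine $\MM$ with a positive form on $\Z/N$. We use the weak type Fefferman--Stein inequality \cite{FS}: for $1<p<2$, $\beta>0$ and any finite family $(f_a)$,
\begin{equation}\label{e:FS}
\big|\big\{x\in\Z:\|M_pf_a(x)\|_{\ell_a^{p'}}>\beta\big\}\big|\lesssim\beta^{-p}\sum_x\|f_a(x)\|_{\ell_a^{p'}}^p.
\end{equation}
This is the weak $(1,1)$ bound for the $\ell^{p'/p}$-valued maximal function, applied to the step functions with values $|f_a|^p$; note that $1<p'/p<\infty$. The stopping time argument below follows \cite{CDO2,HL,LN}.

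\begin{lemma}\label{l:vector}
Let $f_a,g_a,h_a$, for $a\in\Z/N$, be finitely supported functions on $\Z$. Put
\[
\mathbf f(x):=\|f_a(x)\|_{\ell_a^{p_1'}},\qquad\mathbf g(x):=\|g_a(x)\|_{\ell_a^{p_2'}},\qquad\mathbf h(x):=\|h_a(x)\|_{\ell_a^{p_3'}}.
\]
Then
\[
\sum_{a,b}\nu(b-a)\,\MM(f_a,g_b,h_{a+b})\lesssim_A(\log D)^{-A}\MM(\mathbf f,\mathbf g,\mathbf h).
\]
\end{lemma}

\begin{proof}
Every interval is contained in an interval at most six times as long from one of the three dyadic grids
\[
\Big\{\Z\cap2^k\big([0,1)+m+(-1)^kj/3\big):k\geq0,\ m\in\Z\Big\},\qquad j=0,1,2.
\]
We may therefore restrict the suprema on the left to one grid. For $I$ in this grid and $x\in I$, put
\[
S_I(x):=\sum_{a,b}\nu(b-a)\max_{\substack{J\text{ dyadic}\\x\in J\subseteq I}}[f_a,g_b,h_{a+b}]_J.
\]
Proposition \ref{p:per} gives the pointwise bound
\[
S_I\lesssim_A(\log D)^{-A}\,\|M_{p_1}(f_a\one_I)\|_{\ell_a^{p_1'}}\,\|M_{p_2}(g_a\one_I)\|_{\ell_a^{p_2'}}\,\|M_{p_3}(h_a\one_I)\|_{\ell_a^{p_3'}}.
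\]
By \eqref{e:FS}, the first norm is $O(\langle\mathbf f\rangle_{I,p_1})$ outside a set of at most $|I|/6$ points, and similarly for the other two. So there is $\varepsilon\lesssim_A(\log D)^{-A}$, independent of $I$, for which
\[
\Omega:=\{x\in I:S_I(x)>\varepsilon\,[\mathbf f,\mathbf g,\mathbf h]_I\}\qquad\text{satisfies}\qquad|\Omega|\leq|I|/2.
\]
We claim, by induction on $|I|$, that
\begin{equation}\label{e:induct}
\sum_{x\in I}S_I(x)\leq2\varepsilon\sum_{x\in I}\sup_{J\ni x}\,[\mathbf f,\mathbf g,\mathbf h]_J.
\end{equation}
Partition $\Omega$ into its maximal dyadic subintervals $I'$. They are shorter than $I$, and there are none if $|I|=1$. The parent of $I'$ contains a point $y\in I\setminus\Omega$, and every dyadic interval that meets $I'$ either lies in $I'$ or contains $y$. Thus, for $x\in I'$,
\[
S_I(x)\leq S_{I'}(x)+S_I(y)\leq S_{I'}(x)+\varepsilon\,[\mathbf f,\mathbf g,\mathbf h]_I.
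\]
Using the definition of $\Omega$ for the remaining points, and $|I|\leq2|I\setminus\Omega|$, we get
\[
\sum_{x\in I}S_I(x)\leq2\varepsilon\,|I\setminus\Omega|\,[\mathbf f,\mathbf g,\mathbf h]_I+\sum_{I'}\sum_{x\in I'}S_{I'}(x).
\]
The first term is at most the contribution of $I\setminus\Omega$ to the right side of \eqref{e:induct}. By the induction hypothesis, the second is at most the contribution of $\Omega$. This proves \eqref{e:induct}. To finish, sum \eqref{e:induct} over the dyadic intervals of length $2^k$ and let $k\to\infty$.
\end{proof}

\subsection{The Local Fourier Expansion}

\begin{proof}[Proof of Proposition \ref{p:key}]
Recall that $N=4L+1$. For $a\in\Z/N$ and $x\in\Z$, define
\begin{gather*}
f_a(x):=\EE_{|y|\leq2L}f(x+y)e(-ay/N),\qquad g_a(x):=\EE_{|y|\leq2L}\,g(x+y)e(-ay/N),\\
h_a(x):=\EE_{|y|\leq L}\,h(x+y)e(ay/N).
\end{gather*}
By Fourier inversion on $\Z/N$,
\begin{equation}\label{e:inv}
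f(x+z)=\sum_af_a(x)e(az/N),\qquad g(x+z)=\sum_bg_b(x)e(bz/N),\qquad|z|\leq2L.
\end{equation}
Let $T:=T_{W_D\cdot(K*\rho)}(f,g,h)$. Expand the convolution, replace $x$ by $x+y$, and average over $|y|\leq L$. This gives
\[
T=\sum_{x,n,m}\EE_{|y|\leq L}\,K(n)\rho(m)W_D(n+m)\,f(x-n+y-m)\,g(x+n+y+m)\,h(x+y).
\]
Here $|y\pm m|\leq2L$. So we may use \eqref{e:inv} to expand $f$ about $x-n$ and $g$ about $x+n$, and \eqref{e:c} to expand $W_D$. The term indexed by $(\theta,a,b)$ carries the phase
\[
e(n\theta)\cdot e\Big(m\Big(\theta+\frac{b-a}N\Big)\Big)\cdot e\Big(\frac{(a+b)y}N\Big).
\]
Summing over $m$ and averaging over $y$, we arrive at the identity
\[
T=\sum_{\theta\in\Theta}\sum_{a,b}c_\theta\,\Phi\Big(\theta+\frac{b-a}N\Big)\,T_{Ke(\theta\,\cdot)}(f_a,g_b,h_{a+b}).
\]
By \eqref{e:mod} and Lemma \ref{l:K}, the last factor is $O(\MM(f_a,g_b,h_{a+b}))$, uniformly in $\theta$. The sum over $\theta$ then produces $\nu(b-a)$, and Lemma \ref{l:vector} gives
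\[
|T|\lesssim\sum_{a,b}\nu(b-a)\,\MM(f_a,g_b,h_{a+b})\lesssim_A(\log D)^{-A}\MM(\mathbf f,\mathbf g,\mathbf h).
\]

It remains to return to $f,g,h$. The Hausdorff--Young inequality on $\Z/N$ gives $\mathbf f(x)^{p_1}\leq\EE_{|y|\leq2L}|f(x+y)|^{p_1}$. For an interval $I$, let $I^+:=I+[-2L,2L]$, so that $|I^+|\leq2\max\{|I|,N\}$. Then
\[
\langle\mathbf f\rangle_{I,p_1}^{p_1}\leq\frac{\min\{|I|,N\}}{|I|\,N}\sum_{x\in I^+}|f(x)|^{p_1}\leq2\langle f\rangle_{I^+,p_1}^{p_1}.
\]
The same argument applies to $\mathbf g$. It also applies to $\mathbf h$, where the shorter average costs a factor $N/(2L+1)\leq2$. Thus $[\mathbf f,\mathbf g,\mathbf h]_I\lesssim[f,g,h]_{I^+}$, and so $\MM(\mathbf f,\mathbf g,\mathbf h)\lesssim\MM(f,g,h)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
By \eqref{e:decomp}, the kernel of $\HP$ is $\sum_DW_DK$. Taking $A=2$ in \eqref{e:short} and Proposition \ref{p:key}, we get $\spn{W_DK}\lesssim(\log D)^{-2}$. This is summable over $D=2,4,8,\dots$.
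\end{proof}

The passage from a sparse bound to norm estimates is standard (compare \cite{CDO}), and we include it.

\begin{proof}[Proof of Theorem \ref{t:main}]
The kernel of $\HP$ lies in $\ell^u$ for every $u>1$, and at least one of $p,q$ is finite. So the series defining $\HP(f,g)(x)$ converges absolutely for $f\in\ell^p$ and $g\in\ell^q$. By truncation and Fatou's lemma, we may assume that $f$ and $g$ are finitely supported and nonzero. Then $\HP(f,g)$ is finitely supported as well.

Put $\beta_1:=1/p$, $\beta_2:=1/q$ and $\beta_3:=\max\{1-1/r,0\}$. These numbers lie in $[0,1)$, and
\[
\sum_{i=1}^3\max\{\beta_i,\tfrac12\}<2.
\]
This is clear if at most one $\beta_i$ exceeds $\frac12$. Otherwise $\beta_1,\beta_2>\frac12$ and $\beta_3=0$, and the sum equals $\frac1r+\frac12<2$. We can therefore choose $p_1,p_2,p_3$ satisfying \eqref{e:adm} with $1/p_i>\beta_i$. The function $\Psi:=M_{p_1}f\cdot M_{p_2}g$ is positive everywhere. H\"older's inequality and the Hardy--Littlewood maximal theorem give
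\[
\|\Psi\|_{\ell^r}\lesssim\|f\|_{\ell^p}\|g\|_{\ell^q},
\]
so it is enough to show that $\|\HP(f,g)\|_{\ell^r}\lesssim\|\Psi\|_{\ell^r}$.

\emph{The case $r>1$.} Here $p_3<r'$, and Theorem \ref{t:sparse} gives
\[
\Big|\sum_x\HP(f,g)\,h\Big|\lesssim\sum_x\Psi\cdot M_{p_3}h\lesssim\|\Psi\|_{\ell^r}\|h\|_{\ell^{r'}}.
\]
The claim follows by duality.

\emph{The case $r\leq1$.} Choose a finitely supported $h$ with $|h|\leq\Psi^{r-1}$ and $\HP(f,g)h=|\HP(f,g)|\Psi^{r-1}$. Let $x\in I$, and suppose that $\sigma:=\langle f\rangle_{I,p_1}\langle g\rangle_{I,p_2}$ is positive. Then $\Psi\geq\sigma$ on $I$, so $|h|\leq\sigma^{r-1}$ on $I$, and
\[
[f,g,h]_I\leq\sigma^r\leq\Psi(x)^r.
\]
This also holds when $\sigma=0$. Theorem \ref{t:sparse} therefore gives $\sum_x|\HP(f,g)|\Psi^{r-1}\lesssim\sum_x\Psi^r$. Summing the pointwise inequality
\[
|\HP(f,g)|^r\leq\Psi^r+|\HP(f,g)|\Psi^{r-1}
\]
completes the proof.
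\end{proof}

\end{document}
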